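\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage[a4paper,width=16cm,top=3cm,bottom=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\la}{\lambda}
\newcommand{\e}{\varepsilon}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Vol}{\mathrm{Vol}_g}
\newcommand{\dV}{\,\mathrm{dVol}_g}

\title[An elementary proof of the regularity of stationary measures]
{An elementary proof of the regularity of stationary measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ambrosio and Siclari proved that a measure on a closed manifold which satisfies a compactness condition, and is stationary for a Laplace eigenvalue under outer variations, is the normalized energy measure of a harmonic map into a sphere. We give a short, self-contained proof of this theorem. A finite-dimensional least squares problem selects the map, one outer variation shows that its length is at least one, and one test function shows that it is harmonic and identifies the measure. No eigenvalue is differentiated, and no regularity theory for harmonic maps is used.
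\end{abstract}

\maketitle

\section{Introduction}\label{sec_intro}

Let $(M,g)$ be a smooth, closed, connected Riemannian manifold of dimension $d\ge2$, and write
\[
\D(u,v):=\int_M g(\nabla_g u,\nabla_g v)\dV,\qquad \D(u):=\D(u,u).
\]
We call a Radon probability measure $\nu$ on $M$ \emph{admissible} if the natural map from $C^\infty(M)$ to $L^2(M,\nu)$ extends to a compact linear operator
\[
T_\nu:H^1(M,g)\to L^2(M,\nu).
\]
In integrals with respect to $\nu$ we write $u$ for $T_\nu u$. The eigenvalues of the problem $-\Delta_g u=\la u\nu$ are then the numbers
\begin{equation}\label{def_eigen}
\la_n(g,\nu)=\inf_{S}\ \sup_{u\in S\setminus\{0\}}\frac{\D(u)}{\int_M u^2\,d\nu},\qquad n\ge0,
\end{equation}
where $S$ runs over the subspaces of $C^\infty(M)$ of dimension $n+1$ on which $T_\nu$ is injective. The following notion comes from \cite[Definition 1.1]{AS}.

\begin{definition}\label{def_stationary}
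An admissible measure $\mu$ is \emph{stationary} for the index $n\ge1$ if, for every admissible $\nu$, the \emph{outer variation} $\mu_\nu(\e):=(1-\e)\mu+\e\nu$ satisfies
\[
\limsup_{\e\to0^+}\frac{\la_n(g,\mu_\nu(\e))-\la_n(g,\mu)}{\e}\le0.
\]
\end{definition}

Every maximizer of $\la_n(g,\cdot)$ among admissible measures has this property. Our purpose is to give an elementary proof of the description of stationary measures found by Ambrosio and Siclari.

\subsection{Connections with the conformal spectrum and earlier work}
On a surface the Dirichlet energy is conformally invariant, so maximizing $\la_n(g,\cdot)$ over measures is a relaxation of maximizing the $n$-th eigenvalue over conformal metrics of unit area. The link between extremal metrics and harmonic maps into spheres goes back to Nadirashvili \cite{N} and to El Soufi and Ilias \cite{EI}. Kokarev \cite{K} introduced the relaxed problem and obtained regularity of extremal measures in the interior of their support. Karpukhin and Stern proved that admissible maximizers are smooth when $d=2$ and $n=1,2$ in \cite{KS1}, and when $3\le d\le5$ and $n=1$ in \cite{KS2}.

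Two recent papers deal with all $n$ and $d$, and they are the closest to this one. Ambrosio and Siclari \cite{AS} treat stationary admissible measures. They expand a multiple eigenvalue to first order by means of the perturbation theory of \cite{BORS}, apply the Hahn--Banach theorem in an $L^1$ space, prove that the resulting eigenfunctions are bounded, and study a degenerate elliptic equation for the sum of their squares. Independently, Vinokurov \cite{V2} treats nonatomic local maximizers, for which he needs no compactness assumption. His proof rests on a computation of the Clarke subdifferential of the eigenvalues on the space of bounded self-adjoint operators. Both papers obtain smoothness from the regularity theory of harmonic maps.

\subsection{Main result}
We prove the following statement, which is \cite[Theorem 1.3]{AS}.

\begin{theorem}\label{theor_main}
Let $\mu$ be admissible and stationary for some $n\ge1$. Set $\la:=\la_n(g,\mu)$, and let $E$ be the corresponding eigenspace and $k:=\dim E$. Then $k\ge2$, and there are an integer $m\in\{2,\dots,k\}$, numbers $\gamma_1,\dots,\gamma_m>0$ and an $L^2(M,\mu)$-orthonormal basis $\varphi_1,\dots,\varphi_k$ of $E$ such that the map
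\begin{equation}\label{def_Phi}
\Phi:=(\sqrt{\gamma_1}\,\varphi_1,\dots,\sqrt{\gamma_m}\,\varphi_m)
\end{equation}
is weakly harmonic with values in $\mathbb S^{m-1}$ and induces $\mu$, namely
\begin{equation}\label{eq_main}
|\Phi|=1,\qquad -\Delta_g\Phi=|\nabla_g\Phi|^2\Phi,\qquad
\mu=\frac{|\nabla_g\Phi|^2}{\la}\,\Vol .
\end{equation}
If $d=2$, then $\Phi\in C^\infty(M,\R^m)$, the set $\{|\nabla_g\Phi|=0\}$ is finite, and $g_\mu:=\la^{-1}|\nabla_g\Phi|^2g$ is a smooth metric on its complement.
\end{theorem}

As in \cite{N,EI,K,AS}, we go from a first order condition to a convex combination of squares of eigenfunctions, and from there to a harmonic map. The statements of Propositions \ref{prop_outer} and \ref{prop_squares} below are contained in \cite[Propositions 3.1 and 3.2]{AS}. Our contribution is the proof of each of the three steps.

\begin{enumerate}
\item Stationarity only has to be compared with a \emph{lower bound} for $\la_n(g,\mu_\nu(\e))$. We read this bound off \eqref{def_eigen}, after averaging two quadratic inequalities on a fixed subspace. Eigenfunctions of the perturbed problem, expansions and subdifferentials never appear.
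\item We choose $\Phi$ so that the defect $h=(1-|\Phi|^2)_+$ has least $L^2$ norm. If $h$ were not zero, moving $\mu$ towards the probability measure proportional to $h\Vol$ would raise the eigenvalue to first order. Hence $|\Phi|\ge1$. This is the classical nearest point argument of convexity, and it takes the place of the separation theorem.
\item We test the eigenvalue equation with $\psi\,\Phi/|\Phi|^2$. The choice $\psi=1$ gives $|\Phi|=1$, and a general $\psi$ then identifies $\mu$. No upper bound on the eigenfunctions is needed.
\end{enumerate}

These steps prove \eqref{eq_main}. The assertions for $d=2$ could then be quoted from the theory of harmonic maps, in particular from H\'elein's regularity theorem \cite{H}, as is done in \cite{AS}. We show that admissibility makes this unnecessary, since it allows a direct difference quotient estimate. Thus we rely only on the spectral theorem for compact operators and basic properties of Sobolev spaces, together with isothermal coordinates and linear elliptic regularity when $d=2$.

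Section \ref{sec_setting} fixes the functional setting and carries out the first step. The rest of the proof occupies Section \ref{sec_reg}.

\section{Functional setting and outer variations}\label{sec_setting}

From now on $\mu$, $n$, $\la$, $E$ and $k$ are as in the hypotheses of Theorem \ref{theor_main}.

\subsection{Functional setting}
We recall two standard consequences of admissibility. The first is the spectral decomposition. On the hyperplane
\[
X:=\Big\{u\in H^1(M,g):\int_M u\,d\mu=0\Big\}
\]
the form $\D$ is a scalar product equivalent to that of $H^1(M,g)$. This follows from the Poincar\'e inequality, because the $\Vol$-average $\bar u$ of $u\in X$ satisfies $|\bar u|=|\int_M(u-\bar u)\,d\mu|\le C\|u-\bar u\|_{H^1}$. On $(X,\D)$ the form $\int_M uv\,d\mu$ is represented by a compact, nonnegative, self-adjoint operator. Its rank is infinite, since points have zero capacity and so $\mu$ has no atoms. By the min-max principle its positive eigenvalues are the numbers $1/\la_j(g,\mu)$, $j\ge1$. In particular $0<\la<\infty$, and $E\subset X$ is the finite-dimensional space of solutions of
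\begin{equation}\label{eq_eigen}
\D(\varphi,v)=\la\int_M\varphi v\,d\mu\qquad\text{for all }v\in H^1(M,g).
\end{equation}
Let $Y\subset X$ be the closed span of the eigenspaces of this operator with eigenvalue less than $1/\la$, the kernel included. At most $n-1$ eigenvalues exceed $1/\la$, so $E\oplus Y$ has codimension at most $n$ in $H^1(M,g)$. The spaces $E$ and $Y$ are orthogonal for both forms, and $1/\la$ is isolated in the spectrum. Hence there is $\kappa\in(0,1)$ such that
\begin{equation}\label{ineq_gap}
\la\int_M(\varphi+w)^2\,d\mu\le\D(\varphi)+\kappa\,\D(w)\qquad\text{for all }\varphi\in E,\ w\in Y.
\end{equation}

The second fact is that $T_\mu$ commutes with composition. If $U\in H^1(M,\R^m)$, $\psi\in C^\infty(M)$, and $F\in C^\infty(\R^m)$ has bounded gradient, then
\begin{equation}\label{eq_comp}
T_\mu\big(\psi F(U)\big)=\psi F(T_\mu U).
\end{equation}
Indeed, if smooth maps $U_j$ converge to $U$ in $H^1$, then the smooth functions $\psi F(U_j)$ converge to $\psi F(U)$ in $H^1(M,g)$ and to $\psi F(T_\mu U)$ in $L^2(M,\mu)$.

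\subsection{Outer variations}
Let $A:=\{\varphi\in E:\int_M\varphi^2\,d\mu=1\}$ be the unit sphere of $E$.

\begin{proposition}\label{prop_outer}
For every admissible $\nu$ we have $\displaystyle\max_{\varphi\in A}\int_M\varphi^2\,d\nu\ge1$.
\end{proposition}

\begin{proof}
Suppose that the maximum is $\theta<1$, so that $\la\int_M\varphi^2\,d\nu\le\theta\,\D(\varphi)$ on $E$. Fix $t>0$ with $c:=1-(1+t)\theta>0$. Since $(\varphi+w)^2\le(1+t)\varphi^2+(1+t^{-1})w^2$ and $T_\nu$ is bounded on $(X,\D)$, there is $C>0$ such that
\begin{equation}\label{ineq_nu}
\la\int_M(\varphi+w)^2\,d\nu\le(1-c)\,\D(\varphi)+C\,\D(w)\qquad\text{for all }\varphi\in E,\ w\in Y.
\end{equation}
Add \eqref{ineq_gap} and \eqref{ineq_nu} with weights $1-\e$ and $\e$. For all small $\e>0$ and all $u=\varphi+w\in E\oplus Y$ we get
\[
\la\int_M u^2\,d\mu_\nu(\e)\le(1-c\e)\,\D(\varphi)+(\kappa+C\e)\,\D(w)\le(1-c\e)\,\D(u).
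\]
Every space $S$ in \eqref{def_eigen} has dimension $n+1$, so it contains a nonzero element of $E\oplus Y$. Therefore $\la_n(g,\mu_\nu(\e))\ge\la/(1-c\e)\ge\la+c\la\e$, which contradicts stationarity.
\end{proof}

\section{Regularity of stationary measures}\label{sec_reg}

We first select the eigenfunctions.

\begin{proposition}\label{prop_squares}
There are an $L^2(M,\mu)$-orthonormal basis $\varphi_1,\dots,\varphi_k$ of $E$, an integer $m\in\{1,\dots,k\}$ and numbers $\gamma_1,\dots,\gamma_m>0$ such that
\[
\sum_{i=1}^m\gamma_i=1\qquad\text{and}\qquad\sum_{i=1}^m\gamma_i\varphi_i^2\ge1\quad\Vol\text{-a.e.}
\]
\end{proposition}

\begin{proof}
Fix an orthonormal basis $e_1,\dots,e_k$ of $E$. Let $K\subset L^1(M,\Vol)$ be the set of functions $\sum_{i,j}B_{ij}e_ie_j$, where $B$ is a symmetric positive semidefinite matrix of trace one. The set $K$ is compact and convex, consists of nonnegative functions, and contains $\varphi^2$ for every $\varphi\in A$. Choose $\rho\in K$ minimizing
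\[
J(\rho):=\int_M(1-\rho)_+^2\dV,
\]
and put $h:=(1-\rho)_+$. Then $0\le h\le1$ and $h\rho=h-h^2$. For $\varphi\in A$, the right derivative of $t\mapsto J(\rho+t(\varphi^2-\rho))$ at $t=0$ is nonnegative. By dominated convergence it equals $-2\int_M h(\varphi^2-\rho)\dV$, so that
\[
\int_M\varphi^2h\dV\le\int_M h\dV-\int_M h^2\dV\qquad\text{for all }\varphi\in A.
\]
If $h$ were not zero, the probability measure $\nu$ proportional to $h\Vol$ would be admissible by Rellich's theorem, and it would violate Proposition \ref{prop_outer}. Hence $\rho\ge1$ holds $\Vol$-a.e. An orthogonal change of basis diagonalizes a matrix $B$ representing $\rho$, and gives $\rho=\sum_{i=1}^m\gamma_i\varphi_i^2$, where the $\gamma_i$ are the positive eigenvalues of $B$.
\end{proof}

With these data define $\Phi=(\Phi_1,\dots,\Phi_m)$ by \eqref{def_Phi}. Since $\D(\varphi_i)=\la$ for each $i$,
\begin{equation}\label{eq_Phi}
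|\Phi|\ge1\quad\Vol\text{-a.e.}\qquad\text{and}\qquad\int_M|\nabla_g\Phi|^2\dV=\la>0.
\end{equation}

\begin{proposition}\label{prop_harmonic}
The map $\Phi$ satisfies \eqref{eq_main}, and $m\ge2$.
\end{proposition}

\begin{proof}
Apply \eqref{eq_comp} with $\psi=1$ and a smooth $F$ whose zero set is $\{|y|\ge1\}$. As $F(\Phi)=0$, we find that $|T_\mu\Phi|\ge1$ holds $\mu$-a.e. On $\{|y|\ge1\}$ the inversion $y\mapsto y/|y|^2$ agrees with a smooth map on $\R^m$ with bounded differential. So for $\psi\in C^\infty(M)$ we may test the equation \eqref{eq_eigen} for $\Phi_i$ with $v=\psi\,\Phi_i/|\Phi|^2$, and compute $T_\mu v$ by \eqref{eq_comp}. Summing over $i$, we obtain
\begin{equation}\label{eq_key}
\la\int_M\psi\,d\mu=\int_M\bigg[\psi\Big(\frac{|\nabla_g\Phi|^2}{|\Phi|^2}-2|Z|^2\Big)+g(Z,\nabla_g\psi)\bigg]\dV,
\end{equation}
where $Z:=|\Phi|^{-2}\sum_i\Phi_i\nabla_g\Phi_i=\nabla_g\log|\Phi|$. Take $\psi=1$ and subtract from the energy identity in \eqref{eq_Phi}:
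\[
\int_M\Big[\big(1-|\Phi|^{-2}\big)|\nabla_g\Phi|^2+2|Z|^2\Big]\dV=0.
\]
Both terms are nonnegative, so both vanish. The second shows that $Z=0$ and $|\Phi|$ is constant. The first then shows that $|\Phi|=1$, because $\nabla_g\Phi\not\equiv0$. Moreover $m\ge2$, since for $m=1$ we would have $|\nabla_g\Phi|=|Z|=0$.

Now \eqref{eq_key} says that $\la\mu=|\nabla_g\Phi|^2\Vol$. In particular $\mu\ll\Vol$, so $T_\mu u=u$ holds $\mu$-a.e.\ for all $u\in H^1(M,g)$, and \eqref{eq_eigen} becomes the weak form of $-\Delta_g\Phi=|\nabla_g\Phi|^2\Phi$.
\end{proof}

It remains to consider surfaces. The conclusion of the next proposition is classical, see \cite{H}, and we include a direct proof to keep the argument elementary. Smoothness comes from Nirenberg's difference quotients and the local stability inequality \eqref{ineq_small}. Inequalities of this kind also underlie the regularity results of \cite{KS2} and \cite[Section 5]{V1}. For the zeros of the gradient we follow the usual proof of Carleman's similarity principle, compare \cite{FHS}.

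\begin{proposition}\label{prop_surface}
If $d=2$, then $\Phi$ is smooth and $\{|\nabla_g\Phi|=0\}$ is finite.
\end{proposition}

\begin{proof}
Work in isothermal coordinates centered at an arbitrary point, and let $D_r$ be the coordinate disc of radius $r$. With Euclidean derivatives and $V:=|\nabla\Phi|^2$, we have $-\Delta\Phi=V\Phi$ and $V\,dx=\la\mu$. For some small $r>0$,
\begin{equation}\label{ineq_small}
\int Vv^2\,dx\le\frac12\int|\nabla v|^2\,dx\qquad\text{for all }v\in H^1_0(D_{2r}).
\end{equation}
Indeed, functions of unit energy supported in shrinking discs tend to zero weakly in $H^1(M,g)$, hence strongly in $L^2(M,\mu)$.

For $a\in D_r$ put $\Phi^a:=\Phi(\cdot+a)$, $V^a:=V(\cdot+a)$ and $w:=\Phi^a-\Phi$. Since $\Phi^a$ and $\Phi$ are unit vectors, $\Phi^a\cdot w=-\Phi\cdot w=\frac12|w|^2$. Take $\eta\in C_c^\infty(D_r)$ equal to $1$ on $D_{r/2}$, and test $-\Delta w=V^a\Phi^a-V\Phi$ with $\eta^2w$:
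\[
\int|\nabla(\eta w)|^2\,dx=\int|\nabla\eta|^2|w|^2\,dx+\int\frac{V^a+V}{2}\,|\eta w|^2\,dx.
\]
The first integral on the right is at most $C|a|^2$, because $\Phi\in H^1$. By \eqref{ineq_small} and its translate, the second is at most half of the left-hand side. Thus $\int_{D_{r/2}}|\nabla\Phi^a-\nabla\Phi|^2\,dx\le2C|a|^2$, and $\Phi\in H^2(D_{r/2})$. By the Sobolev embedding, $\Delta\Phi=-V\Phi\in L^q(D_{r/2})$ for all $q<\infty$. Interior $W^{2,q}$ regularity gives $\Phi\in C^{1,\alpha}_{\rm loc}$ for $0<\alpha<1$, and repeated use of the Schauder estimates gives $\Phi\in C^\infty$, see \cite{GT}.

Next let $z$ be the complex coordinate and $f:=\partial_z\Phi$, a column vector with $4|f|^2=V$. The equation reads $\partial_{\bar z}f=-Nf$, where $N:=\Phi\bar f^{\,T}$ is a smooth matrix. The Cauchy transform $\mathcal Cu:=\frac1{\pi z}*(\mathbf 1_{D_s}u)$ satisfies $\partial_{\bar z}\mathcal Cu=u$ weakly in $D_s$, and its norm on $C(\overline{D_s})$ is at most $4s$. For small $s$ the contraction principle therefore gives a continuous matrix $P=I+\mathcal C(PN)$ which is uniformly close to $I$, hence invertible. Since $\partial_{\bar z}P=PN$, the map $Pf$ is holomorphic. So either $f\equiv0$ in $D_s$, or its zeros do not accumulate in $D_s$. It follows that the set of accumulation points of $\{|\nabla_g\Phi|=0\}$ is both open and closed in $M$. It is empty because $\Phi$ is not constant, and the compactness of $M$ gives the claim.
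\end{proof}

\begin{proof}[Proof of Theorem \ref{theor_main}]
Proposition \ref{prop_squares} provides the basis and the numbers $\gamma_i$. Proposition \ref{prop_harmonic} gives \eqref{eq_main} and $k\ge m\ge2$. If $d=2$, Proposition \ref{prop_surface} shows that $\Phi$ is smooth and that the smooth conformal factor $\la^{-1}|\nabla_g\Phi|^2$ of $g_\mu$ is positive outside a finite set.
\end{proof}

\begin{remark}
Stationarity was used for only one measure $\nu$, whose density is proportional to the bounded function $h$. So Theorem \ref{theor_main} remains true if Definition \ref{def_stationary} is required only for measures $\nu$ with bounded density. For local maximizers, the sufficiency of bounded perturbations was observed in \cite[Remark 1.2]{V2}.
\end{remark}

\end{document}
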